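# A short proof that the σₖ double distance is NP-complete for every k ≥ 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunha, Lopes, Souza, Bohnenkämper, Braga and Stoye proved that the $\sigma_k$ double distance problem is NP-complete for every even $k\ge 8$, for linear and for circular genomes. We give a short, self-contained proof. From a graph $G$ of maximum degree three we build one digraph, made of triangles and 4-cycles, and read its arcs as the adjacencies of a duplicated genome. The double distance is then an explicit number minus the independence number of $G$. For linear genomes, the same instance works for all $k\ge 8$ at once, including $k=\infty$.

## 1. The problem and the result

### Definitions

We use the model of [5]. A *gene* has two *extremities*, its tail and its head. A *genome* is a multiset of chromosomes, each a linear sequence $[\cdots]$ or a circular sequence $(\cdots)$ of oriented genes. The neighbouring extremities of consecutive genes form an *adjacency*. All genes in our constructions are oriented forwards, so $x$ followed by $y$ makes the head of $x$ adjacent to the tail of $y$. A genome is *linear* (*circular*) if all its chromosomes are. A *mixed* genome may contain both kinds.

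Let $\mathbb S$ contain each of $g$ genes once, and let $\mathbb D$ contain each of them twice. Label the two copies of each gene in $\mathbb D$ arbitrarily by $a$ and $b$. A *resolution* chooses, for every adjacency $\beta\gamma$ of $\mathbb S$, one of the two matchings
$$\{\beta_a\gamma_a,\ \beta_b\gamma_b\}\qquad\text{or}\qquad\{\beta_a\gamma_b,\ \beta_b\gamma_a\}.$$
Thus the resolutions are the labelled genomes that can result from a whole genome duplication of $\mathbb S$.

The *breakpoint graph* of a resolution has the $4g$ labelled extremities as its vertices. Its edges are the chosen pairs (*$\mathbb S$-edges*) and the adjacencies of $\mathbb D$ (*$\mathbb D$-edges*). Its components are paths and cycles that alternate between the two kinds of edge. Let $c_i$ and $p_i$ count the cycles and the paths with $i$ edges. For $k\in\{2,4,6,\dots,\infty\}$ put
$$\sigma_k=c_2+c_4+\dots+c_k+\tfrac12\,(p_0+p_2+\dots+p_{k-2}).$$
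The *$\sigma_k$ double distance* is
$$\mathrm{dd}_k(\mathbb S,\mathbb D)=2g-\max\sigma_k ,$$
where the maximum is over all resolutions. The equivalent problem of maximizing $\sigma_k$ is called *$\sigma_k$ disambiguation*. The decision versions compare the optimum with a given threshold.

### Previous results

Tannier, Zheng and Sankoff [9] showed that $\mathrm{dd}_2$, the breakpoint double distance, can be computed in polynomial time. They also showed that $\mathrm{dd}_\infty$, the DCJ double distance, is NP-hard for circular genomes. Braga, Brockmann, Klerx and Stoye [2] gave linear-time algorithms for $k=4$ and $k=6$. Cunha et al. [5] proved hardness in all remaining cases, which completed the following theorem.

**Theorem.** *For every fixed $k\in\{8,10,12,\dots\}\cup\{\infty\}$, the $\sigma_k$ double distance and $\sigma_k$ disambiguation problems are NP-complete. This holds when both genomes are linear and when both are circular, and hence also for mixed genomes.*

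To my knowledge, [5] contains the only previous proof for finite $k$. It reduces from a restricted form of 3-SAT. It uses two variable gadgets, two clause gadgets and a literal gadget, completed by auxiliary "flowers". For $k\ge10$ the gadgets are stretched, and a further case inspection excludes unwanted cycles. The linear case with $k=\infty$ is derived from the different reduction in [9].

### What is new

The contribution is a simpler proof. Let $G$ be a simple graph of maximum degree at most 3, with $n\ge1$ vertices, $m$ edges and independence number $\alpha(G)$. We construct linear genomes, independent of $k$, with
$$\mathrm{dd}_k=6n+3m-\alpha(G)\qquad(8\le k\le\infty).\tag{1}$$
For each finite even $k\ge 8$ we construct circular genomes with
$$\mathrm{dd}_k=6n+3m+\tfrac k2\,(3n-m)-\alpha(G).\tag{2}$$

The key step is one counting argument that handles cycles of all lengths together (Lemma 1). As a result, no gadget has to be stretched and no unwanted cycles have to be listed.

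Sections 2–4 prove all three theorems of [5]. The only outside result they use is that deciding whether $\alpha(G)\ge t$ is NP-complete for graphs of maximum degree at most 3 [6]. The appendix reproves the remaining case, that of [9], from the same digraph. Formulas (1) and (2) also give hardness of approximation, which is not stated in [5].

**Borrowed ideas.** Encoding a vertex of degree four as a doubled adjacency comes from [9]. Isolating the unused extremities to obtain linear genomes comes from [5]. Our digraph imitates Poljak's observation [7] that subdividing an edge twice raises $\alpha$ by one. Related hardness results for packing short cycles in undirected graphs of bounded degree appear in [4, 8].

### Notation

Digraphs have *nodes* and *arcs*, and their paths and cycles are directed. A loop is a cycle of length 1 and adds one to both the in-degree and the out-degree of its node. A *packing* is a set of arc-disjoint cycles. For $1\le r\le\infty$, let $\nu_r(H)$ be the largest size of a packing in $H$ whose cycles all have length at most $r$.

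## 2. From independent sets to cycle packings

Build a digraph $H_G$ as follows.

- For each vertex $v$ of $G$, take a directed triangle $T_v$ on three new nodes. Assign distinct arcs of $T_v$ to the at most three edges at $v$.
- For each edge $e$ of $G$, take two new nodes and an arc $s_e\to t_e$, called the *link* of $e$.
- For each end $v$ of each edge $e$, let $x\to y$ be the arc of $T_v$ assigned to $e$, and add the arcs $t_e\to x$ and $y\to s_e$. This creates the 4-cycle $Q_{v,e}=s_e\to t_e\to x\to y\to s_e$.

An edge $e=uv$ thus becomes two 4-cycles sharing a link:

```
              o <------- t_e -------> o
   arc of T_u |           ^           | arc of T_v
              v           |           v
              o -------> s_e <------- o
```

The digraph $H_G$ has $3n+2m$ nodes and $3n+5m$ arcs. All its in-degrees and out-degrees are at most 2. This is clear for $s_e$ and $t_e$. A triangle node starts one triangle arc and ends one, so it gains at most one further arc in each direction.

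**Lemma 1.** *For $4\le r\le\infty$ we have $\nu_r(H_G)=m+\alpha(G)$.*

*Proof.* Let $I$ be a maximum independent set. Take $T_v$ for every $v\in I$. For every edge $e$, choose an end $v\notin I$ and take $Q_{v,e}$. These $m+\alpha(G)$ cycles are arc-disjoint and have length at most 4.

Conversely, consider any packing, with no bound on the lengths. Let $U$ be the set of vertices $v$ for which $T_v$ is in the packing, and let $Z_1,\dots,Z_q$ be its other cycles. We show that $U$ can be made independent by deleting at most $m-q$ vertices. This gives $|U|+q\le m+\alpha(G)$, as required.

Let $E_i$ be the set of edges whose links lie on $Z_i$. These sets are disjoint. They are also nonempty, because $Z_i$ must visit some $s_e$ or $t_e$, and every cycle through either node uses the link of $e$. Between the link of an edge $e$ and the next link, that of $f$ say, $Z_i$ passes through a single triangle $T_v$. The vertex $v$ is an end of both $e$ and $f$.

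We claim that $|E_i|-1$ deletions from $U$ suffice to ensure that no edge of $E_i$ has both ends in $U$.

- If $E_i=\{e\}$, then $Z_i=Q_{v,e}$ for an end $v$ of $e$. This cycle shares an arc with $T_v$, so already $v\notin U$.
- If $|E_i|\ge2$, then two edges of $E_i$ have a common end. Delete that vertex and one end of each of the other $|E_i|-2$ edges, whenever these vertices lie in $U$.

Each edge outside $E_1\cup\dots\cup E_q$ needs at most one more deletion. The total is at most $\sum_i(|E_i|-1)+\bigl(m-\sum_i|E_i|\bigr)=m-q$. ∎

## 3. From cycle packings to genomes

**Lemma 2.** *Let $H$ be a digraph with $N$ nodes and all in-degrees and out-degrees at most 2. In polynomial time one can construct linear genomes $\mathbb S,\mathbb D$ such that*
$$\mathrm{dd}_k(\mathbb S,\mathbb D)=2N-\nu_{k/2}(H)\qquad\text{for all }k\in\{2,4,\dots,\infty\}.$$
*If all in-degrees and out-degrees equal 2, one can also construct circular genomes with this property.*

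*Proof.* *Linear genomes.* Use two genes $x,x'$ for each node $x$. Let $\mathbb S$ consist of the chromosomes $[x\ x']$. Let $\mathbb D$ have a chromosome $[x\ y']$ for each arc $x\to y$, and add one-gene chromosomes until every gene occurs twice. Write $x^+$ for the head of $x$ and $x^-$ for the tail of $x'$.

*Circular genomes.* Use one gene $x$ for each node $x$. Let $\mathbb S$ consist of the chromosomes $(x)$. For each component of $H$, let $\mathbb D$ have a circular chromosome listing the nodes along an Euler tour. Every gene then occurs twice. Write $x^+$ for the head of $x$ and $x^-$ for its tail.

In both cases the adjacencies of $\mathbb S$ are $x^-x^+$, one for each node. Those of $\mathbb D$ are $x^+y^-$, one for each arc $x\to y$. So the $\mathbb D$-edges correspond to the arcs of $H$. A resolution is a free choice, at every node $x$, of a perfect matching between the two copies of $x^-$ and the two copies of $x^+$.

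A cycle of length $2j$ in a breakpoint graph therefore traces a closed directed trail of $j$ arcs in $H$. This trail contains a cycle of length at most $j$. Different cycles of the breakpoint graph give arc-disjoint trails.

Conversely, take a packing in $H$. Whenever one of its cycles passes through $x$, match the copy of $x^-$ on its incoming arc with the copy of $x^+$ on its outgoing arc. The cycles are arc-disjoint, so no copy is matched twice, and these choices extend to a resolution. Each cycle of length $j$ in the packing becomes a cycle of length $2j$ in the breakpoint graph. Hence
$$\max\,(c_2+c_4+\dots+c_k)=\nu_{k/2}(H).$$

In the circular case there are no paths and $g=N$, which proves the formula.

In the linear case $g=2N$. The $4N$ copies of the tails of the genes $x$ and the heads of the genes $x'$ are isolated vertices, and they contribute $2N$ to $\sigma_k$. Every other vertex lies on an $\mathbb S$-edge. So every other path begins and ends with an $\mathbb S$-edge, has odd length, and contributes nothing. Thus $\mathrm{dd}_k=4N-\bigl(2N+\nu_{k/2}(H)\bigr)$. ∎

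## 4. Proof of the theorem

The problems are in NP, since a resolution is a certificate.

**Linear genomes, $8\le k\le\infty$.** Apply Lemma 2 to $H_G$. By Lemma 1,
$$\mathrm{dd}_k=2(3n+2m)-\bigl(m+\alpha(G)\bigr),$$
which is (1).

**Circular genomes, $8\le k<\infty$.** Put $r=k/2$. We raise all in-degrees and out-degrees of $H_G$ to 2. Let $x_1,\dots,x_d$ list each node $x$ exactly $2-\mathrm{outdeg}(x)$ times, and let $y_1,\dots,y_d$ list each node $y$ exactly $2-\mathrm{indeg}(y)$ times. Both lists have length
$$d=2(3n+2m)-(3n+5m)=3n-m.$$

For each $i$, add a path from $x_i$ to $y_i$ through $r$ new nodes, and put a loop on each new node. (The path is closed if $x_i=y_i$.) In the resulting digraph $H'$, all in-degrees and out-degrees equal 2.

A cycle through a new node is either a loop or contains a whole added path, which has $r+1$ arcs. So the cycles of length at most $r$ in $H'$ are those of $H_G$ together with the $rd$ loops. Hence $\nu_r(H')=m+\alpha(G)+rd$, and Lemma 2 gives circular genomes with
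$$\mathrm{dd}_k=2(3n+2m+rd)-\bigl(m+\alpha(G)+rd\bigr),$$
which is (2).

In each case we have constructed, in polynomial time, two genomes and a number $K$ with $\mathrm{dd}_k=K-\alpha(G)$. Therefore $\alpha(G)\ge t$ if and only if $\mathrm{dd}_k\le K-t$, and NP-hardness follows from [6]. The one remaining case, circular genomes with $k=\infty$, is the result of [9] and is reproved in the appendix. ∎

If mixed genomes are required to contain both kinds of chromosome, take the linear instance and a new gene $z$. Add $(z)$ to $\mathbb S$ and two copies of $(z)$ to $\mathbb D$. Both $2g$ and $\max\sigma_k$ rise by 2, so the distance is unchanged.

**Corollary.** *For every finite even $k\ge8$ there is an $\varepsilon>0$ such that approximating $\mathrm{dd}_k$ within a factor $1+\varepsilon$ is NP-hard, for linear and for circular genomes. For linear genomes, a single $\varepsilon$ works for all $8\le k\le\infty$.*

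*Proof.* By [1], there is a $\delta>0$ such that estimating $\alpha(G)$ within an additive error $\delta n$ is NP-hard for graphs of maximum degree at most 3. Since $m\le 3n/2$, the distance is at most $Cn$, with $C=11$ in (1) and $C=11+2k$ in (2). An approximation within a factor $1+\delta/C$ would therefore determine $\alpha(G)$ within $\delta n$. ∎

## Appendix. Circular genomes with k = ∞

Nothing above depends on this appendix, which reproves the case due to [9]. Long cycles now count, so we make the added paths cross in a way that yields exactly $d$ extra cycles. Routing gadgets in a similar spirit were used by Caprara [3].

Keep the lists $x_1,\dots,x_d$ and $y_1,\dots,y_d$, and note that $d\ge2$. Add to $H_G$ a node $z_{ij}=z_{ji}$ for each pair of distinct indices. For each $i$, add a path $P_i$ from $x_i$ to $y_i$ that visits the nodes $z_{ij}$, $j\ne i$, in increasing order of $j$. In the resulting digraph $H^*$, all in-degrees and out-degrees equal 2. We claim that
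$$\nu_\infty(H^*)=\nu_\infty(H_G)+d.$$

*Upper bound.* The sum of the two indices increases along every arc between new nodes. So a cycle not contained in $H_G$ visits both old and new nodes, and hence uses the first arc of some $P_i$. A packing has at most $d$ such cycles.

*Lower bound.* Remove the arcs of a maximum packing from $H_G$. To what remains, temporarily add a node $w$ with arcs $x_i\to w$ and $w\to y_i$ for all $i$. Every node now has equal in-degree and out-degree, so the arcs decompose into cycles. The $d$ cycles through $w$ give a permutation $\pi$ and arc-disjoint paths $R_i$ in $H_G$ from $y_i$ to $x_{\pi(i)}$. These paths may have length zero, and they use no arc of the packing.

We close them up through the new nodes by selection sort. Place token $i$ at the start of $P_{\pi(i)}$. Process the pairs $i<j$ in lexicographic order, which agrees with the order of the new nodes along every path. At step $(i,j)$, advance the tokens on $P_i$ and $P_j$ by one arc, to $z_{ij}$. If the token on $P_j$ is token $i$, let the two tokens exchange paths.

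By induction, once all pairs with first entry at most $i$ have been processed, tokens $1,\dots,i$ lie on $P_1,\dots,P_i$ respectively, and they stay there. One last advance therefore takes every token $i$ to $y_i$. No arc is traversed twice. The route of token $i$ followed by $R_i$ is a closed trail, so it contains a cycle. These $d$ cycles extend the packing, which proves the claim.

The digraph $H^*$ has $3n+2m+\binom d2$ nodes. Lemmas 1 and 2 now give circular genomes with
$$\mathrm{dd}_\infty=6n+3m+d(d-2)-\alpha(G),$$
and NP-hardness follows as before. ∎
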